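# Strong-Coupling Limit of Quantum Electrodynamical Density Functional Theory: Exact Peaks and Steps of the Static and Time-Dependent Kohn-Sham Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact Kohn-Sham potential of an electron in an optical cavity develops peaks and steps, which so far are known from numerical inversion and from few-level approximations. In this work we derive them, with proof, in the limit of large light-matter coupling $\lambda$. We treat a harmonic trap with an arbitrary smooth bounded deformation, in any dimension and with any finite number of modes. The ground-state potential grows as $\lambda^2$ and follows from a classical minimization problem. Peaks and steps of width $1/\lambda$ appear where the minimizer jumps, and we obtain their position, height and shape. In driven one-dimensional systems the same profile reappears, multiplied by an explicit nonadiabatic factor. Our results give a sharp threshold frequency for these structures and show that the self-consistent photon-exchange approximation misses the strong-coupling potential at leading order.

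---

Experiments in cavity and circuit quantum electrodynamics now reach couplings that exceed the bare frequencies of light and matter [1]. Quantum-electrodynamical density-functional theory (QEDFT) [2,3] is formally exact in this regime, but its use depends on knowing the electron-photon Kohn-Sham potential. Flick, Ruggenthaler, Appel and Rubio [4] constructed this potential numerically for one electron in a quantum ring coupled to one mode. They found peaks and steps that have no mean-field counterpart.

However, to our knowledge no controlled formula for these structures is available. Later studies examined model systems with the exact factorization [5,6]. Closest to the present work, Abedi, Khosravi and Tokatly [7] obtained approximate analytic peaks and steps for a one-dimensional double well in a two-orbital basis. Rigorous results concern the density functionals [8] and the decay of the density at large distances [9], and do not give the potential. At strong coupling the electron is known to become heavy [10,11], an effect that the nonperturbative photon-exchange functional captures [12,13].

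In this letter, we determine the exact one-electron potential to leading order in the coupling, without truncating the electronic or photonic Hilbert space. The main results are Eq. (11) for the ground state and Eq. (17) for the dynamics. The shape of the profile is familiar from molecular dissociation [14], and dynamical steps are known to be tied to the velocity field [15,16]. What is new is the proof that photons generate this profile, together with the law that fixes its parameters.

We consider the Hamiltonian ($\hbar=m=1$)

$$
\hat H=-\tfrac12\nabla_r^2+\tfrac12\omega_0^2r^2+w(r)+\tfrac12\sum_{\alpha=1}^N\left[-\partial_{q_\alpha}^2+(\omega_\alpha q_\alpha-\lambda c_\alpha\cdot r)^2\right].\tag{1}
$$

Here $r\in\mathbb R^d$, all frequencies are positive, and $w\in C^2$ is bounded together with its first two derivatives. The ring of Ref. [4] is the case $d=2$, $N=1$ with Gaussian $w$. We write $r=(x,z)$, where $x\in\mathbb R^k$ lies in the span of the vectors $c_\alpha$. Let $C$ be the $N\times k$ matrix with rows $c_\alpha$, and set

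$$
D=\mathrm{diag}(\omega_\alpha),\quad \Lambda=(C^TC)^{1/2},\quad B=D^{-1}C,\quad M=B^TB .
$$

All limits refer to $\lambda\to\infty$, and $c,K$ denote positive constants independent of $\lambda$.

The ground state $\Psi$ is unique and positive. With $n=\int\Psi^2dq$ and the Kohn-Sham eigenvalue set to zero, the exact potential is $v_s=\nabla^2\sqrt n/(2\sqrt n)$. The mean-field-exchange-correlation potential $v_{\rm Mxc}=v_s-v_{\rm ext}$ has the same $\lambda^2$ term.

To evaluate $v_s$ we need pointwise control of $\Psi$ where it is exponentially small. Put $Y=(r,q)$, $PY=r$ and $\hat H=\hat H_0+w$, with $\hat H_0=-\frac12\nabla_Y^2+\frac12Y\cdot A^2Y$ and $A>0$. Explicitly,

$$
\begin{aligned}
Y\cdot A^2Y&=\omega_0^2r^2+|Dq-\lambda Cx|^2,\\
Y\cdot A^{-2}Y&=\omega_0^{-2}\left(|x+\lambda B^Tq|^2+z^2\right)+|D^{-1}q|^2 .
\end{aligned}\tag{2}
$$

We write $\Psi=\Psi_0F$ with $\Psi_0=e^{-Y\cdot AY/2}$. Then, for every coupling and every set of modes,

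$$
|\nabla\ln F|\le\Gamma\equiv\frac{\sqrt d}{\omega_0}\|\nabla w\|_\infty,\qquad
\|\mathrm{Hess}\ln F\|\le\Gamma^2+\frac{\sqrt d}{\omega_0}\|\mathrm{Hess}\,w\|_\infty .\tag{3}
$$

Gradient estimates of this type are known for Ornstein-Uhlenbeck operators [17]. The point here is that they are uniform in $\lambda$.

To prove Eq. (3), we use the Feynman-Kac formula. Up to a constant factor, $\Psi_0^{-1}e^{-T\hat H}\Psi_0$ equals $F_T=\mathbb E\,e^{-\mathcal A}$, where $\mathcal A=\int_0^Tw(PY_t)dt$ and $Y_t$ is $e^{-At}Y$ plus a noise independent of $Y$. Along a unit vector $e$, the first two derivatives of $\ln F_T$ are $-\langle\partial_e\mathcal A\rangle$ and $\mathrm{Var}(\partial_e\mathcal A)-\langle\partial_e^2\mathcal A\rangle$, with paths weighted by $e^{-\mathcal A}$. We have $|Pe^{-At}e|\le1$. In terms of the eigenpairs $(A_i,e_i)$ of $A$,

$$
\int_0^\infty|Pe^{-At}e|\,dt\le\sum_i\frac{|e\cdot e_i||Pe_i|}{A_i}\le\left(\mathrm{tr}\,PA^{-2}P^T\right)^{1/2}=\frac{\sqrt d}{\omega_0}.
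$$

Hence Eq. (3) holds for $F_T$. Multiples of $\Psi_0F_T$ converge to $\Psi$ in $L^2$ as $T\to\infty$. By the gradient bound their logarithms converge locally uniformly, so both bounds pass to the limit.

Next we separate the normal modes in the $(x,q)$ sector. By Eq. (2), $\lambda^{-2}A^2\to\Lambda^2\oplus0$ and $\lambda^{-2}A^{-2}\to0\oplus BB^T/\omega_0^2$. Both limits have rank $k$, and each form in Eq. (2) is uniformly bounded on a subspace of codimension $k$. Thus $A$ has $k$ fast eigenvalues of order $\lambda$, $k$ slow ones of order $1/\lambda$, and $N-k$ dark ones of order one. We decompose $(x,q)=Y_f+Y_s+y$ accordingly and put $u=PY_f$ and $X=PY_s$, so that $x=X+u+Py$.

The fast subspace converges to the $x$ space. On the other two, $\lambda|Cx|\le|Dq|+|AY|$ gives $|PY|\le K|Y|/\lambda$. On the slow subspace the $q$ component of $A^2Y_s$ is $D(Dq-\lambda CX)$, so that $q=\lambda BX+O(|Y_s|/\lambda^2)$. Therefore $(X,u,y,z)$ are coordinates, and

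$$
Y_f\cdot AY_f=\lambda\,u\cdot\Lambda_\lambda u,\quad |Y_s|^2=\lambda^2X\cdot M_\lambda X,\quad Y_s\cdot A^2Y_s=[\omega_0^2+o(1)]X^2,\tag{4}
$$

with $\Lambda_\lambda\to\Lambda$ and $M_\lambda\to M$. Equation (3) now yields, uniformly in $X$,

$$
\ln\Psi=-\lambda U_\lambda(X)-\tfrac\lambda2u\cdot\Lambda_\lambda u-\tfrac12y\cdot Ay-\tfrac12\omega_0z^2+O(|u|+|y|+|z|).\tag{5}
$$

Here $U_\lambda=-\lambda^{-1}\ln\Psi(Y_s)$ is the sum of a quadratic form between $cX^2$ and $KX^2$ and a uniformly Lipschitz function. All Jacobians scale as powers of $\lambda$, so normalization gives $\min U_\lambda\to0$ and $U_\lambda\ge cX^2-K$.

Let $\langle\cdot\rangle$ now denote the average with weight $\Psi^2$ at fixed $r$, and let $b=-\nabla_r\ln\Psi$ at fixed $(X,y)$. Differentiating $n$ twice gives

$$
v_s=\tfrac12|\langle b\rangle|^2+\mathrm{Var}\,b-\tfrac12\langle\nabla\cdot b\rangle,\tag{6}
$$

with $\mathrm{Var}\,b=\langle|b-\langle b\rangle|^2\rangle$. By Eq. (3),

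$$
b=(\lambda\Lambda_\lambda u,\ \omega_0z)+O(1),\qquad\nabla\cdot b=O(\lambda).\tag{7}
$$

We begin with the ground state. Let $\epsilon(X)$ be the lowest eigenvalue of $-\frac12\nabla_z^2+v_{\rm ext}(X,z)$, so that $\epsilon=v_{\rm ext}$ if $k=d$. Let $\mathcal W$ be the set of its global minima, and put $h=\sqrt{2(\epsilon-\min\epsilon)}$. The Agmon distance $\ell(X,Z)$ [18] is the infimum of $\int h\,(dX\cdot M\,dX)^{1/2}$ over paths from $Z$ to $X$. We define

$$
S(X)=\min_{Z\in\mathcal W}\left[U_Z+\ell(X,Z)\right].\tag{8}
$$

If $\mathcal W$ is a single point, or if $w$ is even and $\mathcal W=\{\pm X_0\}$, we set $U_Z=0$. For any other $\mathcal W$, every sequence of couplings has a subsequence along which all statements below hold with suitable $U_Z\ge0$.

The central object is the Moreau envelope [19] of $S$,

$$
\Phi(x)=\min_XI_x(X),\qquad I_x(X)=S(X)+\tfrac12(x-X)\cdot\Lambda(x-X).\tag{9}
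$$

To each minimizer $X$ we assign the slope $p=\Lambda(x-X)$. In analogy with Burgers' equation [20], we call $x$ a *shock* if the minimizer is not unique.

**Result 1.** *For fixed $z$ we have $-\ln n(x,z)/2\lambda\to\Phi(x)$. Uniformly on compact sets without shocks,*

$$
\lambda^{-2}v_s(x,z)\to\tfrac12|p(x)|^2 .\tag{10}
$$

*If $x_*$ is a shock with exactly two minimizers $X_\pm$, put $\Delta p=p_--p_+$. There are points $x_\lambda\to x_*$ such that $\lambda^{-2}v_s(x_\lambda+s/\lambda,z)$ converges, locally uniformly in $s$, to*

$$
\mathcal P(s)=\frac{p_+^2+p_-^2}{4}+\frac{p_+^2-p_-^2}{4}\tanh(\Delta p\cdot s)+\frac{|\Delta p|^2}{8}\,\mathrm{sech}^2(\Delta p\cdot s).\tag{11}
$$

The second term is the step and the third is the peak.

For the proof we first show that $U_\lambda\to S$. Let $\chi(u,y)$ be the Gaussian ground state of the fast and dark modes, with energy $E_\chi$, and let $E$ be the energy of $\Psi$. Since $w$ is bounded, so is $E-E_\chi$. Along a subsequence, therefore, $E-E_\chi\to E'$ and $U_\lambda\to U$ locally uniformly, with $\min U=0$.

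Fix a point $\bar X$, and let $\phi(z)>0$ be the eigenfunction belonging to $\epsilon(\bar X)$. Define $G_\lambda$ by $e^{-\lambda G_\lambda(X)}=\int\Psi\chi\phi\,du\,dy\,dz$. By Eq. (5), $G_\lambda\to U$. Moreover, under the positive weight $\Psi\chi\phi$ the mean of $|u+Py|$ is $O(\lambda^{-1/2})$. The mean of $w(X+u+Py,z)-w(\bar X,z)$ is thus $O(|X-\bar X|)+o(1)$. Projecting $\hat H\Psi=E\Psi$ on $\chi\phi$ and using Eq. (4), we obtain

$$
\tfrac12|\nabla G_\lambda|_*^2-\tfrac1{2\lambda}\nabla\cdot M_\lambda^{-1}\nabla G_\lambda=\epsilon(\bar X)-E'+O(|X-\bar X|)+o(1).
$$

Here $|v|_*^2=v\cdot M_\lambda^{-1}v$, with $M$ replacing $M_\lambda$ in the limit.

We now use the vanishing-viscosity argument [21]. Suppose that $\psi$ is smooth and $U-\psi$ has a local maximum at $\bar X$, which we make strict by adding $|X-\bar X|^2$ to $\psi$. Then $G_\lambda-\psi$ has local maxima converging to $\bar X$. At these points the gradients agree and $\mathrm{Hess}\,G_\lambda\le\mathrm{Hess}\,\psi$. The same reasoning applies to minima, and hence

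$$
\tfrac12|\nabla\psi(\bar X)|_*^2\ \begin{cases}\le\epsilon(\bar X)-E'&\text{at a maximum of }U-\psi,\\ \ge\epsilon(\bar X)-E'&\text{at a minimum of }U-\psi.\end{cases}\tag{12}
$$

The first inequality holds for $\nabla U$ wherever $U$ is differentiable [21], that is, almost everywhere. Thus $E'\le\min\epsilon$. The second, with $\psi=0$, shows that $E'=\min\epsilon$ and that all global minima of $U$ lie in $\mathcal W$. Consequently $|\nabla U|_*\le h$, which gives $U\le S$ with $U_Z=U(Z)$.

For the converse, take $0<\tau<1$ and $L>0$, and let $\psi_\delta$ be a mollification of $\tau\min(S,L)$ on the scale $\delta$. The function $U-\psi_\delta$ attains its minimum at points $X_\delta$ that stay bounded as $\delta\to0$. There Eq. (12) gives

$$
h(X_\delta)\le|\nabla\psi_\delta(X_\delta)|_*\le\tau h(X_\delta)+o(1).
$$

Any limit point $Z$ of $X_\delta$ thus lies in $\mathcal W$, and $\min[U-\tau\min(S,L)]\ge(1-\tau)U(Z)\ge0$. Letting $\tau\to1$ and $L\to\infty$ gives $U=S$. In the two cases named after Eq. (8), $\min U=0$ and parity force $U_Z=0$, so no subsequence is needed.

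It remains to integrate out the photons. At fixed bounded $r$, Eq. (5) gives

$$
\ln\Psi^2=-2\lambda U_\lambda-\lambda(x-X)\cdot\Lambda_\lambda(x-X)-y\cdot Ay+O\!\left((1+|X|)(1+|y|)+y^2/\lambda\right).
$$

Along any sequence $x\to x_*$, Laplace's method yields $n=e^{-2\lambda\Phi(x_*)+o(\lambda)}$. To each minimizer of $I_{x_*}$ we attach a *cell*, in which $X$ lies in a small fixed ball around it and $|y|\le\sqrt\lambda$. The relative weight outside the cells is exponentially small, even after multiplication by polynomials. Equations (6) and (7) then give

$$
\lambda^{-2}v_s=\tfrac12|\langle\Lambda(x-X)\rangle|^2+\mathrm{Var}(\Lambda X)+o(1).\tag{13}
$$

Since the balls are arbitrarily small, this proves Eq. (10).

For two minimizers, let $n_\pm$ be the contributions of the two cells and put $\theta=\frac12\ln(n_+/n_-)$. We have $\theta(x_*)=o(\lambda)$, and by Eq. (7) $\lambda^{-1}\nabla_x\theta\to\Delta p$ along every sequence $x\to x_*$. Hence $\theta$ has a zero $x_\lambda\to x_*$ on the line through $x_*$ in the direction $\Delta p$, and $\theta(x_\lambda+s/\lambda)\to\Delta p\cdot s$. In terms of the weight $\eta=(1+\tanh\theta)/2$ of $X_+$, Eq. (13) becomes

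$$
\lambda^{-2}v_s=\tfrac12p_-^2-\left(\eta\,p_+\cdot\Delta p+\tfrac12\eta^2|\Delta p|^2\right)+o(1).\tag{14}
$$

This is Eq. (11), and the proof is complete.

Since $q\approx\lambda BX$, a peak marks the positions at which the conditional photon state contains two macroscopically different displacement fields. To see when this happens, we take a single polarization direction with $\Lambda=1$ and $M=\omega^{-2}$. For one mode, $\omega$ is the cavity frequency.

For $w=0$ we find $S=\omega_0X^2/2\omega$ and $p=\gamma x$, with $\gamma=\omega_0/(\omega_0+\omega)$. This can be checked directly. For one mode and $d=1$ the density is a Gaussian of variance $(A^{-1})_{xx}/2$, which gives $v_{\rm Mxc}=\frac12\lambda^2\gamma^2x^2+\text{const}$ at every coupling.

For a single global minimum $X_0$ we have $S'=\mathrm{sgn}(X-X_0)h/\omega$. Shocks are absent exactly when $S+X^2/2$ is strictly convex. There is therefore a sharp threshold,

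$$
\omega_c=\sup_{X\ne X_0}\left[-\mathrm{sgn}(X-X_0)\,h'(X)\right].
$$

Shocks exist for $\omega<\omega_c$ and do not exist for $\omega>\omega_c$. Any metastable well makes $\omega_c$ positive.

If $w$ is even and $0\notin\mathcal W$, then $x=0$ is a shock at every frequency. Indeed, $I_0$ is even, and a minimum at $X=0$ would imply $h(0)=0$ by Eq. (12). If, in addition, $\mathcal W=\{\pm X_0\}$ and $\epsilon$ decreases on $(0,X_0)$, the minimizers are $\pm X_1$, where $X_1\in(0,X_0)$ solves $h(X_1)=\omega X_1$. Then

$$
\mathcal P(s)=\tfrac12X_1^2\left[1+\mathrm{sech}^2(2X_1s)\right],\tag{15}
$$

so the peak exactly doubles the background.

The ring of Ref. [4] satisfies $0\notin\mathcal W$. In units with $\omega_0=1$ it has $w=20e^{-1.137r^2}$, and the trial function $e^{-z^2/2}$ gives $\epsilon(\sqrt3)<2.5$. The local-energy bound [22] with $\cosh(2z)e^{-z^2/2}$ gives

$$
\epsilon(0)\ge\inf_z\left[2z\tanh2z+w(0,z)\right]-\tfrac32>2.5 .
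$$

For $|z|\le1.1$ the last step follows from $w>4$. Beyond that, use $2z\tanh2z>2|z|-0.06$ and bound $w$ below by zero and by its tangent at $|z|=1.8$. The ring therefore has a ridge of height proportional to $\lambda^2$ across the polarization axis, in qualitative agreement with the central peak of Ref. [4].

Result 1 also tests approximations. For one electron and one mode in $d=1$, the photon-exchange potential is [13]

$$
v_{\rm px}=\frac{\lambda^2}{2(\omega^2+\lambda^2)}\frac{(\sqrt n)''}{\sqrt n}.
$$

Its self-consistent Kohn-Sham equation is a Schrödinger equation with mass $1+\lambda^2/\omega^2$, whose lowest eigenvalue tends to $\min v_{\rm ext}$. It follows that $\lambda^{-2}v_{\rm px}\to(v_{\rm ext}-\min v_{\rm ext})/\omega^2$. This limit has no sharp peak or step, and even for $w=0$ it is too large by the factor $(1+\omega_0/\omega)^2$.

We now consider the dynamics, for $d=1$, $\Lambda=1$ and any $N$. We assume $w(x)=\int e^{ikx}d\mu(k)$ with $\int e^{\beta|k|}d|\mu|<\infty$ for all $\beta$, which includes finite sums of Gaussians and cosines. We add to $\hat H$ a drive $f(t)\cdot Y$, continuous in time, which describes a laser field and external currents. The initial state is a finite superposition of displaced copies of the correlated ground state,

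$$
\Psi(Y,0)\propto\sum_ja_j\,e^{i\dot Y_j(0)\cdot Y}\,\Psi(Y-Y_j(0)),
$$

with fixed $a_j\neq0$. The trajectories $Y_j=(x_j,q_j)$ solve $\ddot Y_j=-A^2Y_j-f$.

The drive, the displacements and the observation time $t\in[0,T]$ may depend on $\lambda$, with $T$ fixed. We assume that at time $t$ the quantities $f,Y_j,\dot Y_j$ are polynomially bounded in $\lambda$, and that

$$
x_j\to\xi_j,\qquad\dot x_j/\lambda\to\nu_j,\qquad\ddot x_j/\lambda^2\to g_j,\qquad q_j/\lambda\to Q_j .
$$

Let $J$ be the current density and $V=J/n$. On any interval where $n>0$ the Kohn-Sham orbital is $\sqrt n\,e^{i\int V dx}$, so that

$$
v_s=\frac{(\sqrt n)''}{2\sqrt n}-\frac{V^2}2-\int^x\partial_tV\,dx'\tag{16}
$$

up to a function of time. We now minimize $I_{x-\xi_j}(X)$ over pairs $(j,X)$. Each minimizing pair has a slope $p=x-\xi_j-X$, a velocity $\nu_j$ and a field value $Q_j+BX$.

**Result 2.** *The following limits hold up to constants independent of position. On a compact interval where the minimizing pair is unique, $\lambda^{-2}v_s\to\frac12p^2-g_jx$ uniformly. If $x_*$ has exactly two minimizing pairs, with different slopes and different field values, there are points $x_\lambda\to x_*$ such that, locally uniformly in $s$,*

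$$
\lambda^{-2}v_s(x_\lambda+s/\lambda,t)\to\left[1+\left(\frac{\nu_+-\nu_-}{p_+-p_-}\right)^2\right]\mathcal P(s).\tag{17}
$$

To prove this, we move with each branch. Up to a time-dependent phase, branch $j$ evolves into $e^{i\dot Y_j\cdot Y}\Theta(Y-Y_j,t)$, where

$$
i\partial_t\Theta=\left[\hat H_0+w(x+x_j(t))-E\right]\Theta,\qquad\Theta(0)=\Psi .
$$

Put $R=\Theta/\Psi$. For fixed $\rho$, let $\mathcal K$ be the region $|X|,|u|\le\rho$, $|y|\le\rho\sqrt\lambda$. We claim that on $\mathcal K$, for large $\lambda$,

$$
c\le|R|\le K,\qquad\nabla R,\ \mathrm{Hess}\,R=O(1),\qquad\partial_tR,\ \partial_t\nabla R=O(\lambda).\tag{18}
$$

If $\mathcal U$ is the propagator of $\hat H_0+w(x+x_j(t))$, then $\Theta=(\mathcal Ue^{i\hat H_0t})(e^{-i\hat H_0t}e^{i\hat Ht})\Psi$. We expand both factors in Dyson series and insert the Fourier representation of $w$, as in Ref. [23]. Every term is then a phase-space translation, so that

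$$
\Theta(Y,t)=\int dm\ e^{i\pi\cdot Y+i\vartheta}\,\Psi(Y-\delta).\tag{19}
$$

The complex measure $m$ runs over the orders, times $t_l$ and wave numbers $k_l$ of the expansion. With $e$ the unit vector along $x$, we have $\pi=\sum_l\pi_l$ and $\delta=\sum_l\delta_l$, where

$$
\pi_l=k_l\cos[A(t-t_l)]e,\qquad\delta_l=k_lA^{-1}\sin[A(t-t_l)]e .
$$

The phase $\vartheta$ is a sum of products $\pi_l\cdot\delta_{l'}$ with coefficients of modulus at most one. For $\kappa=\sum_l|k_l|$ and every $\beta$,

$$
\int e^{\beta\kappa}d|m|\le\exp\left(2T\int e^{\beta|k|}d|\mu|\right).\tag{20}
$$

Clearly $|\pi|,|A\delta|\le\kappa$. The slow and dark components of $e$ are $O(1/\lambda)$, so also $|\delta|\le K\kappa/\lambda$. Dividing Eq. (19) by $\Psi(Y)$ gives

$$
R=\int dm\,\exp\Big[i\sum_lk_l\zeta(t-t_l)+\mathcal E\Big],\qquad\zeta(\tau)=e\cdot e^{-iA\tau}Y,
$$

with $\mathcal E=i\vartheta-\frac12\delta\cdot A\delta+\ln[F(Y-\delta)/F(Y)]$. On $\mathcal K$ we have $\zeta=O(1)$ and $\dot\zeta=O(\lambda)$. By Eq. (3), $|\mathcal E|\le K(\kappa+\kappa^2)/\lambda$ and $\mathrm{Re}\,\mathcal E\le K\kappa/\lambda$. Equation (20) thus allows us to drop $\mathcal E$, after which the series sums to

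$$
R=\exp\left\{-i\int_0^t\left[w\big(\zeta(t-t')+x_j(t')\big)-w\big(\zeta(t-t')\big)\right]dt'\right\}+O(1/\lambda).
$$

Since $w$ is bounded on horizontal strips of the complex plane, this proves the first part of Eq. (18).

By Eq. (3), the first two $Y$ derivatives of the integrand only produce factors bounded by polynomials in $\kappa$. A time derivative costs at most one further factor $\lambda$, because $\dot\delta=\pi$ and $|\dot\pi|\le K\lambda\kappa$. The terms from the upper limits of the time integrals obey bounds of the same form as Eq. (20). This completes Eq. (18).

Outside $\mathcal K$ we use $\Psi\le\exp[K\lambda-c(\lambda X^2+\lambda u^2+y^2)]$, which follows from Eq. (5). The terms of Eq. (19) with $\kappa\le\lambda$ shift $Y$ only by $O(1)$. Those with $\kappa>\lambda$ have total weight $O(e^{-\beta\lambda})$ for every $\beta$, and derivatives only add polynomial factors. Given $\beta$, we can therefore choose $\rho$ such that, for bounded $x$, $\Theta$ and the derivatives used here have $L^2(dq)$ norm $O(e^{-\beta\lambda})$ outside $\mathcal K$.

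Each branch thus concentrates on the same cells as the displaced ground state, and only the cells of minimizing pairs matter. In such a cell $q/\lambda$ is close to the field value of the pair, so the cells of the two pairs are disjoint. By the Cauchy-Schwarz inequality, the interference terms and their derivatives are exponentially small relative to $n$. Up to such errors, $n=\sum_\sigma n_\sigma$ and $J=\sum_\sigma n_\sigma V_\sigma$. Here $\sigma$ labels the minimizing pairs and $V_\sigma=\dot x_j+\langle\mathrm{Im}\,\partial_x\ln R\rangle_\sigma$, with the average taken over the cell. Equations (7) and (18) give

$$
\begin{aligned}
&\partial_x^ln_\sigma/n_\sigma=(-2\lambda p_\sigma)^l+o(\lambda^l)\quad(l=1,2),\\
&\partial_tn_\sigma/n_\sigma=2\lambda^2p_\sigma\nu_\sigma+o(\lambda^2),\\
&V_\sigma=\lambda\nu_\sigma+o(\lambda),\qquad\partial_tV_\sigma=\lambda^2g_\sigma+o(\lambda^2).
\end{aligned}\tag{21}
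$$

For the last relation, note that the average in $V_\sigma$ has a comoving time derivative $O(\lambda)$. Its $x$ derivative is $O(1)$ plus a covariance of $b$ with a bounded function. This is $o(\lambda)$, because $b/\lambda$ concentrates within the cell.

For a single pair, Eqs. (16) and (21) give the first claim. For two pairs we define $\theta$, $\eta$ and $x_\lambda$ as before, and the first term of Eq. (16) is again given by Eq. (14). Put $\Delta\nu=\nu_+-\nu_-$. Then $V=\lambda(\nu_-+\eta\Delta\nu)+o(\lambda)$ and $\partial_tV=(V_+-V_-)\partial_t\eta+O(\lambda^2)$, where

$$
\partial_t\eta=\lambda\left[\frac{p_+\nu_+-p_-\nu_-}{\Delta p}+o(1)\right]\partial_x\eta .
$$

We integrate over a window of width $O(1/\lambda)$ and use $p_+\nu_+-p_-\nu_-=p_+\Delta\nu-\nu_-\Delta p$. Up to a constant and $o(1)$, the last two terms of Eq. (16), divided by $\lambda^2$, become

$$
-\tfrac12(\nu_-+\eta\Delta\nu)^2-\eta\Delta\nu\left(\frac{p_+\Delta\nu}{\Delta p}-\nu_-\right)=-\tfrac12\nu_-^2-\frac{\Delta\nu^2}{\Delta p^2}\left(\eta p_+\Delta p+\tfrac12\eta^2\Delta p^2\right).
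$$

Adding Eq. (14) proves Eq. (17).

Inverting the instantaneous density as if it were a ground state would give $\mathcal P$ alone. The bracket in Eq. (17) is therefore the complete nonadiabatic correction at this order. It amplifies peak and step equally and never reduces them. For a driven ground state there is only one branch, and the static structures travel rigidly with $x_j(t)$.

As an example with two branches, take one mode, $w=0$ and $f=0$. We displace only the field, by $q_\pm(0)=\pm\lambda Z/\omega$ with zero initial velocities. Let $\Omega$ be the fast frequency and let $\Omega t\to\varphi$ modulo $2\pi$. Then $\xi_\pm=\pm Z(1-\cos\varphi)$ and $\nu_\pm=\pm Z\sin\varphi$. Except at the isolated phases where the slopes or field values coincide, $v_s$ has a peak at $x=0$ of height

$$
\tfrac12\lambda^2Z^2\left[\gamma^2(1-\cos\varphi)^2+\sin^2\varphi\right]+o(\lambda^2).
$$

The nonadiabatic factor is $1+\gamma^{-2}\cot^2(\varphi/2)$ and can be arbitrarily large. Since the interference terms drop out, an incoherent mixture of the two branches gives the same peak. It therefore signals a bimodal field and does not require coherence between the branches.

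In conclusion, we have derived the exact electron-photon Kohn-Sham potential at strong coupling. Its peaks and steps are the shocks of the minimization problem (9), and in the dynamics they are amplified by the factor in Eq. (17). These formulas are exact conditions for QEDFT functionals. They concern one electron and are asymptotic, with no rate of convergence. The time-dependent result is one-dimensional and does not cover the weak-coupling, factorized initial states of Ref. [4]. Extending it to higher dimensions, and both results to many electrons, remains open.

---

[1] P. Forn-Díaz, L. Lamata, E. Rico, J. Kono, and E. Solano, Rev. Mod. Phys. **91**, 025005 (2019).

[2] I. V. Tokatly, Phys. Rev. Lett. **110**, 233001 (2013).

[3] M. Ruggenthaler, J. Flick, C. Pellegrini, H. Appel, I. V. Tokatly, and A. Rubio, Phys. Rev. A **90**, 012508 (2014).

[4] J. Flick, M. Ruggenthaler, H. Appel, and A. Rubio, arXiv:1509.01069 (2015).

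[5] L. Lacombe, N. M. Hoffmann, and N. T. Maitra, Phys. Rev. Lett. **123**, 083201 (2019).

[6] C. Magi, P. Schürger, D. Lauvergnat, and F. Agostini, arXiv:2604.20538 (2026).

[7] A. Abedi, E. Khosravi, and I. V. Tokatly, arXiv:1806.02769 (2018).

[8] M. A. Csirik, A. Laestadius, M. Penz, and E. I. Tellgren, arXiv:2611.01208 (2026).

[9] F. Hiroshima and Y. Tsujimoto, arXiv:2608.25719 (2026).

[10] F. Hiroshima and H. Spohn, Ann. Henri Poincaré **2**, 1159 (2001).

[11] Y. Ashida, A. İmamoğlu, and E. Demler, Phys. Rev. Lett. **126**, 153603 (2021).

[12] C. Schäfer, F. Buchholz, M. Penz, M. Ruggenthaler, and A. Rubio, Proc. Natl. Acad. Sci. USA **118**, e2110464118 (2021).

[13] I-T. Lu, M. Ruggenthaler, N. Tancogne-Dejean, S. Latini, M. Penz, and A. Rubio, arXiv:2402.09794 (2024).

[14] N. Helbig, I. V. Tokatly, and A. Rubio, J. Chem. Phys. **131**, 224105 (2009).

[15] P. Elliott, J. I. Fuks, A. Rubio, and N. T. Maitra, Phys. Rev. Lett. **109**, 266404 (2012).

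[16] M. J. P. Hodgson, J. D. Ramsden, and R. W. Godby, Phys. Rev. B **93**, 155146 (2016).

[17] Y. Fujita, H. Ishii, and P. Loreti, Commun. Partial Differ. Equ. **31**, 827 (2006).

[18] For its role in semiclassical ground states, see B. Simon, Ann. Math. **120**, 89 (1984). For representation formulas of the type (8), see A. Fathi and A. Siconolfi, Calc. Var. **22**, 185 (2005).

[19] J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[20] E. Hopf, Commun. Pure Appl. Math. **3**, 201 (1950).

[21] M. G. Crandall, L. C. Evans, and P.-L. Lions, Trans. Amer. Math. Soc. **282**, 487 (1984).

[22] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937). The lowest eigenvalue of a Schrödinger operator $\hat h$ is at least $\inf(\hat h\phi/\phi)$ for any positive $\phi$ in its domain.

[23] S. Albeverio and R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals* (Springer, 1976).
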